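\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[2]{\medskip\noindent{\em Step} #1: {\em #2}.\par\smallskip\noindent}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title{A direct construction of structurable algebras\\ from quadrangular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2012, L.~Boelaert and T.~De Medts proved that a quadrangular algebra of characteristic not $2$ or $3$ determines an isotopy class of structurable division algebras of skew-dimension one. Their proof uses the structure theory of Freudenthal triple systems and Galois descent.

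We give an elementary proof that starts from the axioms and depends on no other result about these structures. Any non-zero vector can serve as the identity element. For the types $E_6$, $E_7$ and $E_8$, we also recover the description of these algebras as Cayley--Dickson doubles, without computer calculations.
\end{abstract}

\noindent{\tt MSC-2020}: 17A30, 17A40, 20G41, 51E12

\noindent{\tt keywords}: Moufang quadrangles, quadrangular algebras, structurable algebras, triple systems

\section{Introduction}

The classification of Moufang polygons by Jacques Tits and Richard Weiss \cite{TW} describes each polygon by an algebraic structure. For the exceptional quadrangles, Weiss later axiomatized this structure under the name {\em quadrangular algebra} \cite{W}. {\em Structurable algebras} are older: Bruce Allison defined them in 1978 \cite{Al} as a common generalization of Jordan algebras and associative algebras with involution.

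The two notions were brought together by Lien Boelaert and Tom De Medts. Their main theorem \cite[Theorem 5.1]{BD} turns the module $X$ of a quadrangular algebra into a structurable division algebra, whose norm and inverse are maps already present in the quadrangle. They first make $X$ into a Freudenthal triple system. Over a quadratic extension, Ferrar's coordinatization theorem \cite[Theorem 5.1]{Fe} identifies this system with that of a structurable matrix algebra over a Jordan algebra. Following Garibaldi \cite[Lemma 4.15]{Ga}, they then adjust this algebra until it descends to the ground field. A further result \cite[Proposition 4.11]{Ga} gives uniqueness up to isotopy.

Other general tools for producing structurable algebras are available. One can use Kantor pairs and their graded Lie algebras \cite{AF99,BDS}, or, in skew-dimension one, hermitian cubic norm structures \cite{AFY,DM}. In either case one has to verify a second set of axioms and then appeal to the corresponding theory. Closest to our approach is Faulkner's characterization of structurable algebras among Kantor triple systems \cite[Lemma 1.7]{Fa}, which was extended by Elduque, Kamiya and Okubo \cite{EKO}. It does not apply to the natural triple product on $X$, which has no left unit and satisfies the required identity with one wrong sign.

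We correct both defects with a single operator. A non-zero vector $e\in X$ gives a derivation $D$ of the triple product. We multiply $D$ by $-\frac13$ on the plane spanned by $e$ and $De$, and leave it unchanged on the orthogonal complement. A count of signs shows that the resulting operator $S$ is a similarity. Inserting $S^{-1}$ in the middle argument gives the $V$-operators of the required algebra, and its multiplication can be read off from them. This proves the theorem of Boelaert and De Medts in full; see Theorem~\ref{th:main}. No Jordan algebra, cubic norm or graded Lie algebra has to be built, there is no descent, and the isotopies are the identity map of $X$.

The same operator gives a short proof of the second result of \cite{BD}, on the types $E_6$, $E_7$ and $E_8$; see Theorem~\ref{th:E}. The ideas that we have borrowed are listed in Remarks~\ref{rem:credit} and~\ref{rem:creditE}.

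\subsubsection*{Organization of the paper}

Section~\ref{se:def} contains the definitions. In section~\ref{se:triple}, we find derivations of the triple product on $X$. The main theorem is stated and proved in section~\ref{se:main}. Section~\ref{se:E}, which is not needed for the main theorem, treats the exceptional types.

\section{Quadrangular algebras and structurable algebras}\label{se:def}

Throughout, $K$ is a field of characteristic different from $2$ and $3$. Vector spaces may have infinite dimension.

\subsection{Quadrangular algebras}

We use the form of Weiss's axioms given in \cite[section 3.1]{BD}.

\begin{definition}
Let $q$ be an anisotropic quadratic form on a $K$-vector space $L$, and let $1\in L$ satisfy $q(1)=1$. Write
\[ f(u,v)=q(u+v)-q(u)-q(v),\qquad v^\sigma=f(1,v)1-v . \]
Let $X\neq0$ be a $K$-vector space with bilinear maps $X\times L\to X\colon(x,v)\mapsto xv$ and $h\colon X\times X\to L$, and put
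\[ \theta(x,v)=\tfrac12h(x,xv),\qquad \pi(x)=\theta(x,1),\qquad g(x,y)=\tfrac12f(h(x,y),1). \]
Then $\Omega=(K,L,q,1,X,\cdot,h,\theta)$ is a {\em quadrangular algebra} if, for all $x,y\in X$ and $v\in L$,
\begin{compactenum}[(Q1)]
\item $x1=x$ and $(xv)v^\sigma=q(v)x$;
\item $h(x,yv)=h(y,xv)+2g(x,y)v$;
\item $2g(xv,y)=f(h(x,y),v)$;
\item $(x\pi(x))v=x\theta(x,v)$;
\item $\pi(x)\in K1$ only if $x=0$.
\end{compactenum}
\end{definition}

The form $f$ is non-degenerate, and $\sigma$ is an isometry which acts as $-1$ on $L_0:=1^\perp$. We need a few standard consequences of the axioms. By (Q2) with $v=1$,
\begin{equation}\label{eq:h}
h(x,y)-h(y,x)=2g(x,y)1,\qquad\text{so}\qquad h(x,y)^\sigma=-h(y,x).
\end{equation}
In particular, $g$ is alternating and $\pi(x)\in L_0$. From (Q3) and \eqref{eq:h} we get
\begin{equation}\label{eq:g}
g(xv,y)=g(x,yv^\sigma),\qquad f(\theta(x,u),v)=g(xv,xu).
\end{equation}
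Taking $u=1$ and $v=\pi(x)$ gives
\begin{equation}\label{eq:quartic}
g(x\pi(x),x)=2q(\pi(x)).
\end{equation}
By (Q5), this is non-zero for $x\neq0$. Hence $g$ is non-degenerate, and we can define
\[ x^\vee:=\frac{x\pi(x)}{q(\pi(x))}\qquad(x\neq0). \]
This is the {\em inverse of $x$ in the Moufang quadrangle}, in the sense of \cite[section 5.2]{BD}: it is the parameter that appears there in the reflection attached to the root element with coordinates $(x,0)$.

\subsection{Structurable algebras}

\begin{definition}
Let $\A$ be a unital, not necessarily associative $K$-algebra with product $\star$ and involution $x\mapsto\bar x$. Put
\begin{equation}\label{eq:V}
V_{x,y}z=(x\star\bar y)\star z+(z\star\bar y)\star x-(z\star\bar x)\star y
\end{equation}
and $U_xy=V_{x,y}x$. Then $\A$ is {\em structurable} if
\begin{equation}\label{eq:str}
[V_{x,y},V_{z,w}]=V_{V_{x,y}z,\,w}-V_{z,\,V_{y,x}w}
\end{equation}
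for all $x,y,z,w\in\A$. It is a {\em division algebra} if each $x\neq0$ has a {\em conjugate inverse}, that is, an element $\hat x$ with $V_{x,\hat x}=V_{\hat x,x}=\id$. Two structurable algebras $\A,\A'$ are {\em isotopic} if there are linear bijections $\psi,\chi\colon\A\to\A'$ with $\psi(V_{x,y}z)=V'_{\psi x,\chi y}\psi z$ for all $x,y,z$.
\end{definition}

The {\em skew-dimension} of $\A$ is the dimension of $\{x\mid\bar x=-x\}$. Suppose that this space is a line $Ks$, and that $s\star s=\mu1_\A$ with $\mu\in K^*$. As in \cite[section 3.3]{BD}, the {\em conjugate norm} is then the quartic form $\nu$ of \cite{AF84}, given by
\begin{equation}\label{eq:nu}
6\mu\,\nu(x)1_\A=(x\star\bar y-y\star\bar x)\star s,\qquad\text{where } y=U_x(s\star x).
\end{equation}

\section{Quadrangular algebras and triple systems}\label{se:triple}

From now on, $\Omega$ is a quadrangular algebra. We start from the trilinear map that occurs in \cite[Theorem 5.4]{BD}:
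\[ M_{x,y}z=[x,y,z]:=\tfrac12\bigl(xh(y,z)+yh(x,z)+zh(y,x)\bigr). \]
Clearly $[x,x,x]=3x\pi(x)$, and \eqref{eq:h} gives
\begin{equation}\label{eq:swap}
[x,y,z]-[y,x,z]=g(y,x)z,\qquad [x,y,z]-[z,y,x]=g(x,z)y.
\end{equation}
Let $\Phi(x,y,z,w):=g([x,y,z],w)$. By (Q3),
\[ 4\Phi(x,y,z,w)=f(h(x,w),h(y,z))+f(h(y,w),h(x,z))+f(h(z,w),h(y,x)). \]
By \eqref{eq:h}, a term on the right does not change when the arguments of both its $h$'s are reversed. Hence {\em $\Phi$ is invariant under the Klein four-group} of double transpositions of its arguments.

We call a linear map $R\colon X\to X$ {\em skew} if $g(Rx,y)=-g(x,Ry)$, and a {\em derivation} if
$R[x,y,z]=[Rx,y,z]+[x,Ry,z]+[x,y,Rz]$, for all $x,y,z\in X$.

\begin{lemma}\label{le:der}
For $v\in L_0$ and $x\in X$, the maps $z\mapsto zv$ and $z\mapsto xh(x,z)$ are skew derivations. Hence so is $M_{x,x}\colon z\mapsto xh(x,z)+z\pi(x)$.
\end{lemma}

\begin{proof}
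Let $R$ be one of the two maps. The first is skew by \eqref{eq:g}. The second is skew because $2g(xh(x,z),y)=f(h(x,y),h(x,z))$ is symmetric in $y$ and $z$.

We claim that $g(z\pi(z),Rz)=0$ for all $z$. By \eqref{eq:g} and (Q4),
\[ g(z\pi(z),zv)=-g(z\theta(z,v),z)=-f(\pi(z),\theta(z,v))=-g(z\pi(z),zv), \]
which settles the first case. In the second case, put $u=h(z,x)=-h(x,z)^\sigma$. Then
\[ g(z\pi(z),xh(x,z))=-g(z\theta(z,u),x)=-\tfrac12f(u,\theta(z,u))=-\tfrac12g(zu,zu)=0 . \]

Now let $\Psi(x_1,\dots,x_4)=\sum_{i=1}^4\Phi(x_1,\dots,Rx_i,\dots,x_4)$. By \eqref{eq:swap}, the transpositions $(12)$ and $(13)$ change $\Phi$ by a product of two values of $g$. As $R$ is skew, they fix $\Psi$. So does the Klein four-group, and therefore $\Psi$ is symmetric. Since $\Psi(z,z,z,z)=12g(z\pi(z),Rz)=0$ and $4!\neq0$ in $K$, we get $\Psi=0$. As $R$ is skew and $g$ is non-degenerate, this says that $R$ is a derivation.
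\end{proof}

By linearization, $R=\frac12(M_{x,y}+M_{y,x})$ is a derivation. By \eqref{eq:swap}, we have $M_{x,y}=R+\lambda\,\id$ and $M_{y,x}=R-\lambda\,\id$ for some $\lambda\in K$. Hence
\begin{equation}\label{eq:M}
[M_{x,y},M_{z,w}]=M_{Rz,w}+M_{z,Rw}=M_{M_{x,y}z,\,w}+M_{z,\,M_{y,x}w}.
\end{equation}
When all four variables are equal, this gives $M_{x,x\pi(x)}+M_{x\pi(x),x}=0$. The difference of these two operators is $2q(\pi(x))\,\id$, by \eqref{eq:swap} and \eqref{eq:quartic}. So
\begin{equation}\label{eq:inv}
M_{x,x^\vee}=\id,\qquad M_{x^\vee,x}=-\id\qquad(x\neq0).
\end{equation}

\section{Structurable algebras on arbitrary quadrangular algebras}\label{se:main}

We can now state \cite[Theorem 5.1]{BD}, with the family of algebras and all constants made explicit.

\begin{theorem}\label{th:main}
Let $\Omega$ be a quadrangular algebra over a field of characteristic not $2$ or $3$. For each non-zero $e\in X$, there is a structurable algebra $\A_e$ on $X$ with identity element $e$ such that, with $s=-e\pi(e)$:
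\begin{compactenum}[\rm(i)]
\item the skew elements form the line $Ks$;
\item $\A_e$ is a division algebra;
\item $V_{x,\,s\star y}z=[x,y,z]$, and in particular $U_x(s\star x)=3x\pi(x)$;
\item the conjugate norm is $\nu(x)=q(\pi(x))/q(\pi(e))$;
\item the conjugate inverse of $x\neq0$ is $s\star x^\vee$.
\end{compactenum}
The algebras $\A_e$ are pairwise isotopic.
\end{theorem}

\subsection{The construction}

Fix $e\neq0$, and put
\[ s:=-e\pi(e),\qquad \mu:=-q(\pi(e)),\qquad D:=M_{e,e}. \]
By \eqref{eq:quartic} and \eqref{eq:inv},
\begin{equation}\label{eq:es}
g(s,e)=2\mu\neq0,\qquad M_{e,s}=\mu\,\id,\qquad M_{s,e}=-\mu\,\id .
\end{equation}
Thus $X=E\oplus W$, where $E:=Ke\oplus Ks$ and $W$ is the orthogonal complement of $E$ for $g$. We construct in turn the left multiplication by $s$, the $V$-operators and the product.

\step{1}{The operator $S$}%
We have $De=-3s$ and $Ds=[s,e,e]+g(e,s)e=-3\mu e$. So $D$ preserves $E$ and, being skew, also $W$. Moreover, $0=[D,M_{e,s}]=-3M_{s,s}-3\mu D$. Together with \eqref{eq:es}, this shows that $[E,E,E]\subseteq E$.

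For $w\in W$, equations \eqref{eq:swap} and \eqref{eq:es} give
\begin{equation}\label{eq:w}
[e,w,e]=[w,e,e]=Dw,\qquad [e,w,s]=[w,e,s]=[s,e,w]=-\mu w.
\end{equation}
So the derivation $M_{e,w}=M_{w,e}$ maps $e$ to $Dw\in W$ and $s$ to $-\mu w$. Applying it to $[e,e,e]=-3s$, we find $D^2w=\mu w$. We define
\[ S:=-\tfrac13D\ \text{ on } E,\qquad S:=D\ \text{ on } W. \]
Then $Se=s$, $S^2=\mu\,\id$ and $S$ is skew. In particular, $g(Sx,Sy)=-\mu g(x,y)$.

\begin{lemma}\label{le:S}
We have $[Sx,Sy,Sz]=-\mu S[x,y,z]$ for all $x,y,z\in X$.
\end{lemma}

\begin{proof}
Pairing both sides with an arbitrary vector $Sx_4$, we see that the claim is equivalent to
\[ \Phi(Sx_1,Sx_2,Sx_3,Sx_4)=\mu^2\,\Phi(x_1,x_2,x_3,x_4). \]
This identity is multilinear, so we may check it over a field containing a square root $\delta$ of $\mu$. We may then assume that each $x_i$ lies in $E$ or in $W$, and that $Sx_i=\epsilon_i\delta x_i$ with $\epsilon_i=\pm1$. We have to show that $\Phi(x_1,\dots,x_4)=0$ if $\epsilon_1\epsilon_2\epsilon_3\epsilon_4=-1$.

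We have $Dx_i=k_i\delta x_i$, where the integer $k_i$ is $-3\epsilon_i$ if $x_i\in E$ and $\epsilon_i$ if $x_i\in W$. Let $k=\sum k_i$. Since $D$ is a skew derivation, $k\,\Phi(x_1,\dots,x_4)=0$. Now $k\equiv\sum\epsilon_i\equiv2\pmod4$, so $|k|\in\{2,6,10\}$. The numbers $2$ and $6$ are non-zero in $K$. If $|k|=10$, then exactly one $x_i$ lies in $W$. By the Klein symmetry we may assume that it is $x_4$, and then $\Phi(x_1,\dots,x_4)=0$ because $[E,E,E]\subseteq E$.
\end{proof}

\step{2}{The $V$-operators}%
We define
\[ V_{x,y}z=\{x,y,z\}:=[x,S^{-1}y,z]. \]
Since $S^{-1}=\mu^{-1}S$, Lemma~\ref{le:S} says that
\begin{equation}\label{eq:conj}
M_{S^{-1}y,\,x}\,S^{-1}=-S^{-1}V_{y,x}.
\end{equation}
Hence \eqref{eq:M}, with $S^{-1}y$ and $S^{-1}w$ in place of $y$ and $w$, is exactly the structurable identity \eqref{eq:str}. By \eqref{eq:es} and \eqref{eq:swap}, we also have
\begin{equation}\label{eq:unit}
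V_{e,e}=\id,\qquad \{x,z,y\}-\{y,z,x\}=g(x,y)S^{-1}z.
\end{equation}
Let $\Hh:=Ke\oplus W$, so that $X=\Hh\oplus Ks$. From \eqref{eq:unit}, \eqref{eq:w} and $[e,e,e]=-3s$ we get
\begin{equation}\label{eq:values}
\{c,e,e\}=\{e,c,e\}=c\quad(c\in\Hh),\qquad \{s,e,e\}=3s,\qquad\{e,s,e\}=-3s.
\end{equation}

\step{3}{The product}%
It remains to find a product and an involution for which \eqref{eq:V} holds. Let $\pp$ be the space of linear maps $P\colon X\to X$ such that
\[ [P,V_{x,y}]=V_{Px,y}-V_{x,Py}\qquad\text{for all }x,y\in X. \]
By \eqref{eq:str}, it contains all operators $V_{x,y}+V_{y,x}$.

\begin{lemma}\label{le:p}
The map $P\mapsto Pe$ is a bijection from $\pp$ to $\Hh$. Its inverse sends $c$ to $V_{c,e}=V_{e,c}$.
\end{lemma}

\begin{proof}
Let $P\in\pp$ and $c=Pe$. Then $V_{c,e}-V_{e,c}=[P,\id]=0$. Evaluating at $e$ and using \eqref{eq:values}, we get $c\in\Hh$.

If $c=0$, then $P$ anticommutes with the map $y\mapsto\{e,y,e\}$. This map is diagonalizable with eigenvalues $1$ and $-3$. Neither $-1$ nor $3$ is an eigenvalue, so $P=0$.

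Finally, for any $c\in\Hh$, the element $\frac12(V_{c,e}+V_{e,c})$ of $\pp$ maps $e$ to $c$.
\end{proof}

Consequently, for each $x\in X$ there is a unique $\Lambda_x\in\pp\oplus KS$ with $\Lambda_xe=x$. We define
\[ x\star y:=\Lambda_xy,\qquad \overline{c+\lambda s}:=c-\lambda s\quad(c\in\Hh,\ \lambda\in K). \]
Explicitly, $c\star y=\{c,e,y\}=\{e,c,y\}$ for $c\in\Hh$, and $s\star y=Sy$. The element $e$ is a two-sided identity. We call this algebra $\A_e$.

\begin{lemma}\label{le:prod}
The map $x\mapsto\bar x$ is an involution of $\A_e$, equation \eqref{eq:V} holds, and $x\star\bar y-y\star\bar x=\mu^{-1}g(x,y)s$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
Define a bilinear product $\diamond$ on $X$ by
\[ \Lambda_{x\diamond y}=\tfrac12\bigl(V_{x,y}+V_{y,x}+g(x,y)S^{-1}\bigr). \]
The component in $\pp$ is symmetric in $x$ and $y$, and the component in $KS$ is alternating. So $\overline{x\diamond y}=y\diamond x$ and $x\diamond y-y\diamond x=\mu^{-1}g(x,y)s$. By \eqref{eq:unit},
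\begin{equation}\label{eq:four}
2(x\diamond y)\star z=\{x,y,z\}+\{y,x,z\}+\{x,z,y\}-\{y,z,x\}.
\end{equation}
It follows that
\begin{equation}\label{eq:three}
\{x,y,z\}=(x\diamond y)\star z+(z\diamond y)\star x-(z\diamond x)\star y,
\end{equation}
because ten of the twelve terms cancel when \eqref{eq:four} is substituted on the right. All three assertions will therefore follow once we know that $x\diamond y=x\star\bar y$.

Putting $y=z=e$ in \eqref{eq:four} and using \eqref{eq:values}, we get $x\diamond e=x$. For $c\in\Hh$, equation \eqref{eq:three} now gives
\[ c\star x=\{c,e,x\}=c\star x+x\star c-x\diamond c, \]
so $x\diamond c=x\star c$. We are left with $x\diamond s=-x\star s$. For $x=e$, $x=s$ and $x=w\in W$, we have
\begin{align*}
e\diamond s&=\overline{s\diamond e}=-s, & e\star s&=s,\\
s\diamond s&=V_{s,s}e=[s,e,e]=-\mu e, & s\star s&=\mu e,\\
w\diamond s&=\overline{s\star w}=Sw, & w\star s&=[e,S^{-1}w,s]=-Sw,
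\end{align*}
where the last equality comes from \eqref{eq:w}.
\end{proof}

\subsection{Norms, inverses and isotopy}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Step 2 and Lemma~\ref{le:prod}, the algebra $\A_e$ is structurable. Properties (i) and (iii) hold by construction, and $s\star s=\mu e$. By \eqref{eq:nu}, Lemma~\ref{le:prod} and \eqref{eq:quartic},
\[ 6\mu\,\nu(x)=g(x,3x\pi(x))=-6q(\pi(x)), \]
which is (iv).

Let $x\neq0$ and $y=Sx^\vee$. By \eqref{eq:inv} and \eqref{eq:conj},
\[ V_{x,y}=M_{x,x^\vee}=\id,\qquad V_{y,x}=-SM_{x^\vee,x}S^{-1}=\id. \]
This proves (ii) and (v).

Finally, if $S'$ and $V'$ belong to another vector $e'$, then $V_{x,y}=V'_{x,\,S'S^{-1}y}$. So $\psi=\id$ and $\chi=S'S^{-1}$ give an isotopy from $\A_e$ to $\A_{e'}$.
\end{proof}

\begin{remark}\label{rem:same}
The last argument applies to any structurable algebra on $X$ that satisfies $V_{x,\,s_0\star y}z=[x,y,z]$ for an element $s_0$ with bijective left multiplication. The algebras of \cite[Theorem 5.4]{BD} are of this kind, so they belong to the isotopy class of $\A_e$.
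\end{remark}

\begin{remark}\label{rem:credit}
Identity \eqref{eq:M} is classical for Freudenthal triple systems \cite{Me}. The computation of $g(z\pi(z),Rz)$ in Lemma~\ref{le:der} is close to an identity from the proof of \cite[(13.67)]{TW}, which is also used in \cite{BD}. The eigenspaces of $D$ are the four summands of Ferrar's decomposition \cite{Fe}, and $E\oplus W$ is the decomposition underlying \cite{AFY,DM}. Changing the sign in \eqref{eq:M} by inserting a given similarity in the middle argument is a device from \cite[section 3]{EKO}.

The outcome of Step 3 is a special case of \cite[Lemma 1.7]{Fa}, and \eqref{eq:four} with $y=e$ is Faulkner's formula for the product; see \cite[section 2]{EKO}. Recovering a product by evaluating a space of operators at a base point is Koecher's method for the Jordan algebra of a symmetric cone.
\end{remark}

\section{Structurable algebras on quadrangular algebras of type $E_6$, $E_7$ and $E_8$}\label{se:E}

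Let $\Omega$ be of type $E_6$, $E_7$ or $E_8$. From the description in \cite[Chapters 12 and 13]{TW} we need only the dimensions: $\dim L=2n+2$ with $n=2,3,5$, and $\dim X=8,16,32$, respectively.

Let $A$ be a quaternion algebra over $K$, a quaternion algebra over a quadratic extension $Z/K$, or a biquaternion algebra over $K$. Write $A^+$ for $A$ with the product $a\circ b=\frac12(ab+ba)$. Its norm of degree $4$ is $\Nrd^2$, $N_{Z/K}\circ\Nrd$ or $\Nrd$, respectively. The trace $t$ of this norm is $4/\dim_KA$ times the trace of the regular representation. Put $a^\tau=\frac12t(a)1-a$. For $\mu\in K^*$, the {\em Cayley--Dickson double} $\CD(A^+,\mu)$ of \cite[section 6]{AF84} is the space $A\oplus s_0A$ with
\begin{equation}\label{eq:CD}
\begin{aligned}
(a+s_0a')(b+s_0b')&=a\circ b+\mu(a'\circ b'^\tau)^\tau+s_0\bigl(a^\tau\circ b'+(a'^\tau\circ b^\tau)^\tau\bigr),\\
\overline{a+s_0a'}&=a-s_0a'^\tau .
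\end{aligned}
\end{equation}
By Remark~\ref{rem:same}, the following result contains \cite[Theorem 7.1]{BD}.

\begin{theorem}\label{th:E}
For each non-zero $e\in X$, the algebra $\A_e$ is isomorphic to $\CD\bigl(A^+,-q(\pi(e))\bigr)$ for some division algebra $A$, where $A$ is
\begin{compactenum}[\rm(i)]
\item a quaternion algebra, in type $E_6$;
\item the tensor product of a quaternion algebra and a quadratic field extension, in type $E_7$;
\item a biquaternion algebra, in type $E_8$.
\end{compactenum}
\end{theorem}

\subsection{The algebra $A$}

We keep the notation of section~\ref{se:main} and put $r=\pi(e)$, so that $s=-er$. We view the elements of $L_0$ as operators acting on $X$ from the right. They are skew, and $v^2=-q(v)$ by (Q1), so orthogonal elements anticommute. It follows that a product of three or four pairwise orthogonal elements of $L_0$ is self-adjoint for $g$. Note also that $g(xv,yv)=q(v)g(x,y)$ for all $v\in L$, by \eqref{eq:g}.

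Given $v_1,\dots,v_n\in L_0$ and $I\subseteq\{1,\dots,n\}$, we write $v_I$ for the product of the $v_i$ with $i\in I$ in increasing order, and $\omega=v_1\cdots v_n$. Let $\I$ consist of all subsets $I$ if $n\leq3$, and of those with $|I|\leq2$ if $n=5$. Then $\dim X=2|\I|$.

\begin{lemma}\label{le:basis}
There are $v_1,\dots,v_n\in L_0$ such that, with $v_i'=\theta(e,v_i)$:
\begin{compactenum}[\rm(i)]
\item $1,r,v_1,v_1',\dots,v_n,v_n'$ is an orthogonal basis of $L$;
\item $X$ is the orthogonal direct sum of the planes $Ev_I$, $I\in\I$;
\item $e\omega=e$ if $n=5$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $Tv=\theta(e,v)$. By \eqref{eq:g} and (Q4), we have $f(Tv,v)=0$ and
\[ f(Tv,Tv)=g((er)v,ev)=q(v)g(er,e)=-\mu f(v,v). \]
Hence $T^2=\mu\,\id$. For $v\neq0$, the orthogonal vectors $v$ and $Tv$ therefore span a non-degenerate $T$-invariant plane, whose orthogonal complement is again $T$-invariant. Starting from $v=1$, we obtain (i) by induction.

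We now show that (i) implies (ii). Since $ev_i'=erv_i$, the operator $\kappa_i=v_i'v_i^{-1}r^{-1}$ fixes $e$. It is self-adjoint, it commutes with $r$ and $v_i$, and it anticommutes with $v_j$ for $j\neq i$. So it acts on $Ev_I$ as $(-1)^{|I\setminus\{i\}|}$. Two distinct subsets give the same signs for all $i$ only if they are complementary and $n$ is odd. Apart from this case, the corresponding planes are orthogonal.

Within $\I$, the exception occurs only for $n=3$, and there we need $g(E\omega,E)=0$. This reduces to $g(e\omega,e)=g(e\omega r,e)=0$, which holds because $\omega$ and $\omega r$ are self-adjoint and $g$ is alternating. Each plane $Ev_I$ is non-degenerate, so (ii) follows by counting dimensions.

Let $n=5$. By (ii), the common fixed space of the $\kappa_i$ is $E$. As $\omega$ commutes with each $\kappa_i$, we get $E\omega=E$. Choose $\alpha,\beta\in K$ with $(\alpha e+\beta er)\omega=e$. Replacing $v_1$ by $\alpha v_1+\beta v_1'$ preserves (i), hence (ii), and gives (iii).
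\end{proof}

Let $C$ be the Clifford algebra with anticommuting generators $v_1,\dots,v_n$ and relations $v_i^2=-q(v_i)$. Then $X$ is a right $C$-module. If $n\leq3$, we put $A=C$. If $n=5$, then $\omega$ is central and the scalar $\omega^2$ is $1$ by (iii); we put $A=C/(\omega-1)$.

In all cases, the $v_I$ with $I\in\I$ span $A$. By the lemma they form a basis, and $a\mapsto ea$ is a well-defined injection of $A$ into $\Hh$. Let $Q$ be the quaternion algebra generated by $v_1$ and $v_2$. Then $A=Q$ for $n=2$, and $A=Q\otimes K[\omega]$ for $n=3$. For $n=5$, the algebra $A$ is the Clifford algebra on $v_1,\dots,v_4$, which is a biquaternion algebra.

\begin{lemma}\label{le:jordan}
We have $(ea)\star(eb)=e(a\circ b)$ for all $a,b\in A$.
\end{lemma}

\begin{proof}
Let $b\mapsto b^*$ be the anti-automorphism of $C$ with $v_i^*=-v_i$. We first show that
\begin{equation}\label{eq:Sb}
S(eb)=sb^*\qquad\text{for all } b\in C.
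\end{equation}
This is clear for $b=1$. For non-empty $I\in\I$, the vector $x=ev_I$ lies in $W$, so $Sx=eh(e,x)+xr$. If $|I|=1$, this equals $2erv_I+ev_Ir=-sv_I$. If $|I|\geq2$, then $x$ is orthogonal to $eL=E+\sum_iEv_i$, so $h(e,x)=0$ by (Q3), and $Sx=ev_Ir=sv_I^*$. This proves \eqref{eq:Sb} for $n\leq3$. For $n=5$, it suffices to add that both sides vanish on the ideal $(\omega-1)$, because $s\omega^*=er\omega=-e\omega r=s$.

Let $a=v_I$ with $|I|\in\{1,2\}$, so that $a^*=-a$. The map $R\colon x\mapsto xa$ is a derivation by Lemma~\ref{le:der}; if $|I|=2$, it is half the commutator of two derivations. By Lemma~\ref{le:S}, $S^{-1}RS$ is a derivation too. The derivation $P=\frac12(R-S^{-1}RS)$ anticommutes with $S$, so it lies in $\pp$. By \eqref{eq:Sb},
\[ S^{-1}RS(eb)=S^{-1}(sb^*a)=-eab, \]
and hence $P(eb)=e(a\circ b)$. In particular $Pe=ea$, so $P=\Lambda_{ea}$. This proves the lemma for these $a$ and all $b$.

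The case $a=1$ is trivial, and applying the involution of $\A_e$ interchanges $a$ and $b$. So only the case $n=3$, $a=b=\omega$ is left. Let $x=e\omega$. For $u$ in the basis of Lemma~\ref{le:basis}(i), equation \eqref{eq:g} gives
\[ f(\pi(x),u)=g(e\omega u\omega,e)=\pm\omega^2f(r,u), \]
with the minus sign for $u=r$. Hence $\pi(x)=-\omega^2r$. Moreover $h(s,x)=0$, since $sL\subseteq eL$ by (Q4). We conclude that $x\star x=\mu^{-1}[x,s,x]=\mu^{-1}s\pi(x)=\omega^2e$.
\end{proof}

\subsection{The Cayley--Dickson double}

\begin{proof}[Proof of Theorem~\ref{th:E}]
We identify $A$ with $eA$. By Lemma~\ref{le:jordan},
\[ U_ab=2(a\circ b)\circ a-(a\circ a)\circ b=aba\qquad(a,b\in A). \]
For any non-zero $x\in X$, the map $y\mapsto[x,y,x]$ is bijective, by \eqref{eq:values} applied to $\A_x$. So $aba\neq0$ whenever $a,b\neq0$, and the finite-dimensional algebra $A$ is a division algebra. In particular, $K[\omega]$ is a field if $n=3$.

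By \eqref{eq:Sb} and Lemma~\ref{le:basis}(ii), we have $X=A\oplus SA$. For non-empty $I\in\I$, multiplication by $v_I$ in $A$ permutes the lines $Kv_J$ without fixing any of them, so $t(v_I)=0$. Thus $\tau$ is $1$ on $Ke$ and $-1$ on $A\cap W$, and therefore $\overline{Sa}=-S(a^\tau)$.

For $w\in W$ and $y\in X$, Lemma~\ref{le:S} and \eqref{eq:swap} give
\begin{equation}\label{eq:anti}
S(w\star y)=S[e,S^{-1}w,y]=-\mu^{-1}[w,s,Sy]=-w\star Sy .
\end{equation}
Hence $a\star Sb=S(a^\tau\circ b)$ for all $a,b\in A$. Applying the involution, we get
\[ (Sa)\star b=-\overline{b\star S(a^\tau)}=S\bigl((a^\tau\circ b^\tau)^\tau\bigr). \]
Finally, $(Sa)\star(Sb)=\mu(a\circ b^\tau)^\tau$. For $a=e$, this says that $S^2=\mu\,\id$. For $a\in A\cap W$, it follows from the previous formula and \eqref{eq:anti} with $w=Sa$. These are the rules \eqref{eq:CD}, with $Sa$ in the role of $s_0a$.
\end{proof}

\begin{remark}\label{rem:creditE}
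The map $T$ is a norm splitting map in the sense of \cite[Chapter 12]{TW}, and Lemma~\ref{le:basis} recovers coordinates of the kind used in \cite[Chapter 13]{TW}. The choice of $A$ is that of \cite[Lemma 7.3]{BD}. Lemma~\ref{le:jordan} and equation \eqref{eq:anti} take the place of the computer calculation and the multiplication tables in \cite[section 7]{BD}.
\end{remark}

\end{document}
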